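# Double-Trace Dimensions on $AdS_{4/7}\times S^{7/4}$ and a Massless Scalar

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine the first $1/N$ correction to the dimensions of all long double-trace operators in the M2 and M5 brane theories. For every twist, spin, R symmetry representation and Kaluza–Klein level, the mixing matrix is that of a massless minimally coupled scalar on $AdS_{4/7}\times S^{7/4}$, although $D=11$ supergravity contains no such field. We give all eigenvalues in closed form at large spin and show that at finite spin they can be irrational.

## 1. Introduction

At infinite $N$, operator dimensions in the M2 and M5 brane theories follow from the Kaluza–Klein (KK) masses on $AdS_{4/7}\times S^{7/4}$ [1,2]. Single-particle dimensions are protected. The first corrections to the spectrum are the binding energies of two particles in a long multiplet. Since many such multiplets are degenerate, these energies are eigenvalues of a mixing matrix.

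On $AdS_5\times S^5$ this problem was solved in Refs. [3,4]. There every long two-particle multiplet contains a state of two axio-dilatons, so the problem reduces to one about a massless scalar [4,5]. M theory has no dilaton. Its tree-level four-point functions are all known [6], but anomalous dimensions have been extracted only in special cases. These are the lowest KK level [7,8] and correlators of next-to-next-to-extremal type, such as $\langle 22pp\rangle$, which give averages over degenerate operators [9–11]. To our knowledge the general mixing matrix has not been found.

Here we show that the reduction to a scalar nevertheless holds in M theory. We use the superconformal blocks of Ref. [12], the Lorentzian inversion formula [13] and known identities for multivariable Wilson polynomials. Section 2 states the result and section 3 derives it. Section 4 gives explicit formulas, which we apply to M2 and M5 branes in sections 5 and 6. Section 7 contains our conclusions.

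## 2. Supergravity on $AdS_{d+1}\times S^{10-d}$

Let $\epsilon=(d-2)/2$. The AdS radius is 1 and the sphere radius is $1/\epsilon$. The central charge $c$ equals one for a free multiplet. For a box $(i,j)$ of a Young diagram $\mu$ we write

$$\chi=j-1-\epsilon(i-1),\qquad (x)_\mu=\prod_{\square\in\mu}(x+\chi),\qquad f(x)=(x)_{(2,2)}. \tag{1}$$

A prime on a diagram denotes transposition. For a number $n$, $(x)_n=\Gamma(x+n)/\Gamma(x)$.

The KK multiplet of level $k\geq2$ has a primary $O_k$ of dimension $\epsilon k$ in the rank $k$ symmetric traceless representation. Six of its conformal primaries appear in $O_q\times O_r$ [6]. We label them by the six diagrams $\rho\subset(2,2)$. They have dimension $\epsilon k+|\rho|$, spin $\rho_1-\rho_2$ and R symmetry diagram $(k-|\rho|,\rho'_1-\rho'_2)$. Their OPE coefficients $C^\rho_{qrk}$ are known [6,14]. The ratios of these to $C_{qrk}\equiv C^\emptyset_{qrk}$ depend only on $k$ and $q-r$. Only the levels $|q-r|<k<q+r$ are exchanged.

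With $J=p+q$, the long two-particle multiplets $[O_pO_q]$ have primaries of spin $\ell$ with

$$\Delta=\epsilon J+2n+\ell+\gamma,\qquad R=(J-4-a-b,\ a-b),\qquad 0\le b\le a\le\min(p,q)-2 . \tag{2}$$

Each occurs once, and $\ell+a+b$ is even if $p=q$. At order $1/c$, $\gamma$ is an eigenvalue of a matrix $\gamma_{pq,rs}$ acting on multiplets of equal twist, spin and $R$.

Now introduce scalar operators $\phi_p$ of dimension $\epsilon p+2$ in the rank $p-2$ representation. The conformal primaries $[\phi_p\phi_q]$ carry the same labels $n,\ell,a,b$. Couple the $\phi_p$ to the six fields by

$$\hat C^\rho_{qrk}=\frac{\Pi^\rho_{qr}\,C^\rho_{qrk}}{\sqrt{f(\epsilon q)f(\epsilon r)}},\qquad 
\Pi^\rho_{qr}=\prod_{\square\in\rho}(F+\chi)\prod_{\square\in(2,2)\setminus\rho}(E+1-\epsilon-\chi), \tag{3}$$

where $E=\epsilon(q+r-k)/2$ and $F=E+\epsilon k+1-\epsilon$. Let $\hat\gamma$ be the mixing matrix of the $[\phi_p\phi_q]$ obtained by Lorentzian inversion of these exchanges in the $t$ and $u$ channels. Each entry is a finite sum of ordinary conformal crossing kernels [15] times R symmetry $6j$ symbols.

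Our main result is

$$\gamma_{pq,rs}=\hat\gamma_{pq,rs}\qquad\text{for all }p,q,r,s\text{ and all twists, spins and }R. \tag{4}$$

Moreover, (3) are the couplings of a massless minimally coupled complex scalar in eleven dimensions. For $\ell>2$, $\hat\gamma$ is therefore its matrix of binding energies. For $\ell\le2$, where a scalar could also have contact interactions, $\hat\gamma$ is the continuation in spin.

## 3. Derivation

### 3.1 Blocks

Consider the $t$ channel $(23)(14)$ of $\langle O_pO_qO_rO_s\rangle$. The $u$ channel follows from $r\leftrightarrow s$, with the sign $(-1)^{\ell+a+b}$ on both sides of (4). By relabeling we may assume

$$m=\tfrac12(r+s-p-q)\ge0,\qquad \delta=p-s+m\geq0 .$$

Let $X_i$ be the positions, $Y_i$ the null polarizations and $g_{ij}=Y_i\cdot Y_j/(X_{ij}^2)^\epsilon$. We factor out $\Omega=g_{23}^q\,g_{14}^{s-m}g_{13}^\delta\, g_{34}^m$. The cross ratios are defined by

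$$x_1x_2=\frac{X_{12}^2X_{34}^2}{X_{14}^2X_{23}^2},\qquad (1-x_1)(1-x_2)=\frac{X_{13}^2X_{24}^2}{X_{14}^2X_{23}^2},$$

and $y_1,y_2$ by the same formulas with $X_{ij}^2\to Y_i\cdot Y_j$. The superconformal Ward identity says that $\partial_{x_i}+\epsilon\partial_{y_j}$ annihilates the correlator at $x_i=y_j$ [16]. Any function of the power sums $x_1^l+x_2^l-(y_1^l+y_2^l)/\epsilon$ solves it.

Let $P_\mu$ be the monic Jack polynomial with parameter $\epsilon$ (Macdonald's $\alpha=1/\epsilon$), evaluated on these power sums. Let $I_\mu(\lambda;\sigma)$ be the $BC$ interpolation polynomial [17,18]. It is symmetric in the squares of $u_i=\lambda_i-\epsilon(i-1)+\sigma/2$, has leading term $P_\mu(u^2)$, and vanishes unless $\mu\subset\lambda$. Its diagonal value is

$$I_\lambda(\lambda;\sigma)=\prod_{\square\in\lambda}H_\square,\qquad H_\square=\big(\lambda_i-j+1+\epsilon(\lambda'_j-i)\big)\big(\sigma+\lambda_i+j-1+\epsilon(2-\lambda'_j-i)\big). \tag{5}$$

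The $s$ channel superblocks $B_\lambda=\Omega\,[(-1)^{|\lambda|}P_\lambda+\dots]$ are the eigenfunctions of the $BC_{2|2}$ Calogero–Sutherland operator constructed in Ref. [12]. In both our dimensions this operator is the radial Casimir of $OSp(8|4)/GL(4|2)$. The Cauchy identity of Ref. [12] pairs these blocks with Jacobi polynomials. Combined with the binomial formula for the latter, it reads

$$\Omega P_\mu=(-1)^{|\mu|}\sum_\lambda A_\lambda\frac{I_\mu(\lambda;\sigma)}{(e_2)_\mu(e_3)_\mu}B_\lambda,\qquad A_\lambda=\frac{(e_2)_\lambda(e_3)_\lambda}{I_\lambda(\lambda;\sigma)}, \tag{6}$$

with $\sigma=\epsilon J-1$, $e_2=\epsilon q$ and $e_3=\epsilon(s-m)$. The multiplet (2) has $\lambda=(n+\ell+2,\,n+2,\,2^b,\,1^{a-b})$.

Eq. (6) also holds for the $x$ and $y$ variables separately, and then applies to $\langle\phi_p\phi_q\phi_r\phi_s\rangle$. The labels and parameters are

$$\begin{aligned}\text{conformal blocks:}&\quad\lambda^+=(n+\ell,n),&&\sigma+4,&&e_j+2,\\ \text{R symmetry harmonics:}&\quad\lambda^-=(2^b,1^{a-b}),&&\sigma-4\epsilon,&&e_j-2\epsilon.\end{aligned}\tag{7}$$

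Every box outside the $2\times2$ corner of $\lambda$ gives the same factor in $A_\lambda$ as in $A_{\lambda^+}$ or $A_{\lambda^-}$. Hence

$$A_\lambda=f(e_2)f(e_3)\,D\,A_{\lambda^+}A_{\lambda^-},\qquad D=\prod_{i,j\le2}H_\square^{-1}. \tag{8}$$

Seen from the pair $(r,s)$, the same multiplet has $\sigma\to\sigma+2\epsilon m$, $\lambda_i\to\lambda_i-\epsilon m$ and $\lambda'_j\to\lambda'_j+m$ for $i,j\le2$. This leaves $D$ unchanged. The normalizations of the blocks also match, since the part of $P_\lambda$ of highest degree in $x$ is $(x_1x_2)^2P_{\lambda^+}(x)P_{\lambda^-}(y)$.

The squared OPE coefficient $A^{pq}$ at $c=\infty$ is $A_\lambda$ with $(r,s)=(q,p)$. The coefficient of $B_\lambda\log(x_1x_2)$ at tree level is $c_\lambda=\frac12\sqrt{A^{pq}A^{rs}}\,\gamma_{pq,rs}$, up to the usual factors for identical particles. By (8), eq. (4) follows if for each exchanged level $k$

$$c_\lambda=D\sum_\rho\Pi^\rho_{qr}\Pi^\rho_{ps}\;\hat c^{\,\rho}_{\lambda}. \tag{9}$$

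Here $\hat c^{\,\rho}_\lambda$ is what the $t$ channel block $\rho$, with coefficient $C^\rho_{qrk}C^\rho_{psk}$, contributes when the external operators are the $\phi$'s.

### 3.2 An addition formula

We first establish (9) at unphysical exchanged dimensions, where the $t$ channel conformal blocks are polynomials. The Jacobi and Wilson polynomials in $\nu$ variables have the binomial expansions [17,18]

$$\mathcal J_\kappa=\sum_\mu\frac{(-1)^{|\mu|}\theta_\mu I_\mu(\kappa;\tau)}{(e_0)_\mu(e_1)_\mu}P_\mu,\qquad 
W_\kappa(\lambda)=\sum_\mu\frac{\theta_\mu I_\mu(\kappa;\tau)I_\mu(\lambda;\sigma)}{(e_0)_\mu(e_1)_\mu(e_2)_\mu(e_3)_\mu}. \tag{10}$$

Here $\theta_\mu$ is the inverse squared norm of $P_\mu$ in the Jack scalar product. In terms of the Wilson parameters $t_0,\dots,t_3$,

$$e_0=\epsilon\nu,\quad e_{j\geq1}=t_0+t_j+\epsilon(\nu-1),\quad\sigma=2t_0+2\epsilon(\nu-1),\quad\tau=\textstyle\sum_i t_i-1+2\epsilon(\nu-1).$$

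Comparing with (6), the block coefficients of $\Omega\mathcal J_\kappa$ are $A_\lambda W_\kappa(\lambda)$. This is a form of the known relation between the Jacobi transform and Wilson polynomials [15,19].

Let $\mathbf W_\kappa$ be the monic Wilson polynomial, and let $M^\nu-\rho$ be the complement of $\rho$ in a rectangle with $\nu$ rows and $M$ columns. Mimachi's identity [20] is

$$\prod_{i=1}^\nu\prod_{l=1}^M(u_i^2-v_l^2)=\sum_\rho(-1)^{|\rho|}\,\mathbf W_{M^\nu-\rho}(u)\,\tilde{\mathbf W}_{\rho'}(v). \tag{11}$$

The $\tilde{\mathbf W}$ are Wilson polynomials in $v/\epsilon$ with parameters $1/\epsilon$ and $t_i/\epsilon$, taken monic in $v^2$. They do not depend on $\nu$. They are orthogonal, with squared norms [18,21]

$$h_\rho=h^0_\rho\,(-M)_\rho\prod_{i<j}\prod_{\square\in\rho}(t_i+t_j+M-1-\chi), \tag{12}$$

where $h_\emptyset=1$, and $h^0_\rho$ is rational in $M$ and depends on the $t_i$ only through their sum.

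Average (11) over $v$. Doing so directly gives $\mathbf W_{M^\nu}(u)$. Alternatively, apply (11) to $u_1,u_2$ and to $u_3,\dots,u_\nu$ separately and use orthogonality. Equating the results gives

$$\mathbf W_{M^\nu}(u)=\sum_\rho h_\rho\,\mathbf W_{M^2-\rho}(u_1,u_2)\,\mathbf W_{M^{\nu-2}-\rho}(u_3,\dots,u_\nu).$$

By (10), $\mathbf W_\kappa/W_\kappa$ is $(e_2)_\kappa(e_3)_\kappa$ times a factor in which the $t_i$ enter only through $t_0+t_1$ and $t_2+t_3$. We also have

$$(e_j)_{M^\nu-\rho}=\frac{(e_j)_{M^\nu}}{\prod_{\square\in\rho}(t_0+t_j+M-1-\chi)},\qquad (e_j)_{M^\nu}=(e_j)_{M^2}(e_j-2\epsilon)_{M^{\nu-2}}.$$

Therefore

$$W_{M^\nu}=\sum_\rho\beta_\rho R_\rho\,W_{M^2-\rho}W_{M^{\nu-2}-\rho},\qquad 
R_\rho=\prod_{j=2,3}\frac{(e_j+2\epsilon-\epsilon\nu)_{M^2}}{(e_j)_{M^2}}\prod_{\square\in\rho}\frac{t_1+t_{5-j}+M-1-\chi}{t_0+t_j+M-1-\chi}, \tag{13}$$

where $\beta_\rho$ involves the $t_i$ only through $t_0+t_1$ and $t_2+t_3$. Hold these two sums fixed, set $u_i^2=t_2^2x_i$ and let $t_2\to\infty$. Then $W\to\mathcal J$ and $R_\rho\to1$, so

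$$\mathcal J_{M^\nu}=\sum_\rho\beta_\rho\,\mathcal J_{M^2-\rho}(x_1,x_2)\,\mathcal J_{M^{\nu-2}-\rho}(x_3,\dots) \tag{14}$$

with the same $\beta_\rho$.

Eq. (13) at fixed $\lambda$, and eq. (14) degree by degree in power sums, are rational in $\nu$. Keeping $\epsilon$ generic for now, we can therefore set

$$\nu=2-2/\epsilon$$

and replace the power sums of $x_3,\dots$ by $-(y_1^l+y_2^l)/\epsilon$. Choose $t_0,t_2,t_3$ to give the values of $\sigma,e_2,e_3$ in (6), and take $t_0+t_1=1-\epsilon m$. Then $t_2+t_3=1-\epsilon\delta$. All three polynomials in (13) share the same $t_i$. As a result, the two on the right are evaluated at $\lambda^\pm$ with exactly the scalar parameters (7). This is the origin of (4).

To identify the factors in (14), write $M=-\epsilon K$ with $K=(k+q-r)/2$. The first factor is the $t$ channel conformal block of dimension $\epsilon k+|\rho|$ and spin $\rho_1-\rho_2$ [22].

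For the second factor, note that $I_\mu(\kappa;\tau)$ depends on $\kappa$ only through sums of powers of $\chi$ over its boxes. For a rectangle $M^L$,

$$\sum_\square e^{z\chi}=\frac{(1-e^{zM})(1-e^{-z\epsilon L})}{(1-e^z)(1-e^{-z\epsilon})}.$$

This is symmetric under $M\leftrightarrow-\epsilon L$, so $M^{\nu-2}-\rho$ can be replaced by the two-column diagram $2^K-\rho$. Transposing all diagrams in (10) turns the second factor into the two-variable Jacobi polynomial with parameter $1/\epsilon$, weight $y^m(1-y)^\delta$ and degree $(K-\rho'_2,K-\rho'_1)$. For integer $K$ this is the harmonic of the representation $(k-|\rho|,\rho_1'-\rho_2')$ [22].

The coefficient $\beta_\rho$ vanishes whenever $\rho$ does not fit in the two rectangles. Evaluating the normalizations with (5) shows that this happens through the factors $(2\epsilon)_\rho$ and $(\epsilon\nu-2\epsilon)_\rho=(-2)_\rho$. These restrict the sum to $\rho\subset(2,2)$, so (14) contains precisely the six fields of section 2.

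Finally, $e_2+M=E$, $t_0+t_2+M-1=E+1-\epsilon$ and $t_1+t_3+M-1=-F$. The same relations hold for $j=3$ with $(q,r)\to(p,s)$. Using $(e+2)_{M^2}/(e)_{M^2}=f(e+M)/f(e)$ and $f(E)=\prod_{\square\in(2,2)}(E+1-\epsilon-\chi)$, we get

$$R_\rho=\frac{\Pi^\rho_{qr}\Pi^\rho_{ps}}{f(e_2)f(e_3)}. \tag{15}$$

Multiplying (13) by $A_\lambda$ and using (8) gives (9) for the block coefficients of (14), for every integer $M\geq2$.

### 3.3 The physical exchanges

We need $M=-\epsilon K$ with $K$ a positive integer. Keep the other parameters generic. As $x_1\to0$, a $t$ channel conformal block splits into two power series, multiplied by $1$ and by $x_1^{\epsilon m}$. They contain $[O_pO_q]$ and $[O_rO_s]$ respectively, and we keep the first.

Set $\xi_i=-1/x_i$. Apart from gamma functions common to the six blocks, the first series has coefficients rational in $M$ when expanded in $x_1$ and $\xi_2^{\,j-M}$, $j\geq0$. The ratios of the $\beta_\rho$ and the coefficients of the $y$ series are also rational in $M$. Three points remain to be shown.

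**The continued sum (14) is the level $k$ superblock.** The left side of (14) obeys the Ward identity at $x_1=y_j$. By rationality, so does the first series for all $M$. For integer $K$, each order in $\xi_2$ of this identity is a rational linear relation between a generic ${}_2F_1$ and its derivative. It therefore holds for the second series too, and by symmetry at $x_2=y_j$.

The Ward identity fixes the six coefficients up to scale. Indeed, with $\eta_j=-1/y_j$, the term $\rho$ starts in the $t$ channel limit as $(\xi_1\xi_2)^{\epsilon K}(\eta_1\eta_2)^{-K}$ times a product of Jack polynomials of shapes $\rho$ in $\xi$ and $\rho'$ in $\eta$. The prefactor obeys the identity. A nonconstant polynomial with positive coefficients does not, and the two terms with $|\rho|=2$ are separated by setting $\eta_2=0$. So a solution without the $\rho=\emptyset$ term vanishes.

**Eq. (9) holds for the inverted blocks.** Fix $\lambda_2,\lambda_3,\dots$ and let $u=\lambda_1+\sigma/2$. Inversion in the variable $\xi=\xi_2$ is the linear map [13]

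$$\mathcal I_u[\xi^{-j}]=\frac{\Gamma(e_2+\lambda_1)\Gamma(e_3+\lambda_1)\Gamma(\sigma+\lambda_1+j)}{\Gamma(e_2+j)\Gamma(e_3+j)\Gamma(\lambda_1-j+1)\Gamma(\sigma+2\lambda_1)}. \tag{16}$$

By the Casimir recursion, each monomial in $x_1,y_1,y_2$ of an $s$ channel block multiplies finitely many collinear blocks in $\xi$, with coefficients rational in $u$. This system is triangular in the degree of the monomial. Both sides of (9) are thus finite sums of terms $\mathcal I_{u+i}[\varphi]$, with integer $i$ and coefficients rational in $u$.

The collinear Casimir $\mathcal D$ acts on $\mathcal I_u$ as $u^2$, and multiplication by $\xi$ acts by a three-term recurrence in $u$. Hence $\mathcal I_{u\pm1}[\varphi]$ are rational combinations of $\mathcal I_u[\varphi]$, $\mathcal I_u[\xi\varphi]$ and $\mathcal I_u[\xi\mathcal D\varphi]$. After clearing denominators, the difference of the two sides of (9) becomes

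$$\mathcal I_u[\varphi_1]+u\,\mathcal I_u[\varphi_2].$$

The functions $\varphi_{1,2}$ are analytic for $\xi>0$, and their series at $\xi=0$ have coefficients rational in $M$.

For integer $M$ the series terminate and the difference vanishes by section 3.2. The ratios $\mathcal I_u[\xi^{\,j-M}]/\mathcal I_u[\xi^{-M}]$ are even rational functions of $u$ of distinct degrees, so $\varphi_1=\varphi_2=0$. By rationality they vanish for all $M$.

Now let the parameters take their physical values. The logarithm is the residue of the first series at integer $\epsilon m$, on both sides alike. This proves (9) at large spin, and as an identity between analytic functions of spin.

**There are no exceptions at low spin.** The amplitudes of Ref. [6] have Regge spin at most two, so inversion is exact for conformal primaries of spin greater than two. A long multiplet of spin $\ell$ contains a primary of spin $\ell+4$ with the same twist and $R$.

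This state appears in $B_\lambda$ with a nonzero coefficient. The symmetry $u\to-u$ of the Casimir recursion relates its coefficient to that of the superprimary. The latter is a Jack branching coefficient, whose dependence on $\lambda_1$ is $\prod_{j=1,2}(\lambda_1-j+1-\epsilon+\epsilon\lambda_j')/(\lambda_1-j+\epsilon\lambda'_j)$. After $\lambda_1\to-\sigma-\lambda_1$ no factor vanishes, because $\lambda'_j\le q$.

The data at spin $\ell+4$ therefore determine $c_\lambda$ from multiplets of higher spin or lower twist. The analytic formula obeys the same relations. Induction upward in twist and downward in spin extends (9) to all $\ell\geq0$. This completes the derivation of (4).

### 3.4 Minimal coupling

The harmonic of rank $p-2$ of a massless scalar has mass squared $\mu_p=\epsilon(p-2)(\epsilon p+2)$, and so dimension $\epsilon p+2$. Its cubic vertex is $h^{MN}\partial_M\bar\phi\,\partial_N\phi-\frac12h|\partial\phi|^2$. At fixed $k$ and $q-r$, the standard AdS [23] and sphere integrals give the OPE coefficient

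$$\mathcal N_q\mathcal N_r\,\frac{\Gamma(F+\rho_1)\,\Gamma(E+2-\rho_2)}{\Gamma(F/\epsilon+1-\rho'_1)\,\Gamma(E/\epsilon-1+\rho'_2)}\,V_\rho,\qquad \mathcal N_q^2=\frac{\Gamma(q-1)\Gamma(q+1/\epsilon)}{\Gamma(\epsilon q+2)\Gamma(\epsilon q+2-\epsilon)}. \tag{17}$$

For the four transverse traceless modes the vertex factor $V_\rho$ is constant.

The modes $\rho=\emptyset$ and $(2,2)$ have $h_{\mu\nu}=(h_1g_{\mu\nu}+h_2\nabla_\mu\nabla_\nu)\psi$ on AdS and $h_{\alpha\beta}=h_3g_{\alpha\beta}\psi$ on the sphere [24]. Let $\Box_{AdS}\psi=\mu\psi$ and $\Box_S\psi=-\Lambda\psi$. The traceless Einstein equations are

$$(d-1)h_1+(10-d)h_3=\Lambda h_2,\qquad (d+1)h_1+\mu h_2+(8-d)h_3=0 .$$

They give $h=2h_3\psi$ and $h_3-h_1=h_2(\mu+\Lambda)/2$. Integrating by parts, we find

$$V=\tfrac14h_2\left[(\mu+\Lambda)(\mu_q+\mu_r)-\mu\Lambda-(\mu_q-\mu_r)^2\right].$$

For both modes $\{\mu,\Lambda\}=\{w(w-d),\,w(w+d)\}$, with $w=\epsilon k$ and $w=\epsilon k+2-2\epsilon$ respectively. The bracket then equals $[(\epsilon q+\epsilon r+2-2\epsilon)^2-w^2][w^2-\epsilon^2(q-r)^2]$. Thus $V_\emptyset\propto F(E+1-\epsilon)$ and $V_{(2,2)}\propto E(F+1-\epsilon)$.

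By the duplication formula, the coefficients of Ref. [14] have the form

$$C_{qrk}\propto\mathcal N_q\mathcal N_r\sqrt{f(\epsilon q)f(\epsilon r)}\;\frac{\Gamma(E)\Gamma(F)}{\Gamma(E/\epsilon)\Gamma(F/\epsilon)}$$

in both theories. Dividing (17) by this reproduces (3) for all six $\rho$, up to constants independent of $q+r$.

These constants are fixed by the limit $q+r\to\infty$. The vertex is then dominated by the term $g^{MN}\partial_M\partial_N$ of the wave operator, which is the same for a supergravity mode and for $\phi$. The ratio of their couplings must tend to one, as it does in (3). This last step is a geometric optics argument. Eq. (4) with the couplings (3), and the formulas below, do not rely on it.

## 4. Explicit Dimensions

### 4.1 All multiplets at large spin

Level $k$ contributes at order $\ell^{-\epsilon k}$, and $k=2$ contributes only to diagonal entries. The mixing therefore disappears at large spin. Three fields are exchanged, of twist $2\epsilon$ and spins $L=0,1,2$.

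Since $C_{pp2}C_{qq2}=2pq/c$, the leading coefficient of $-\xi^\epsilon\log(-x_1)$ in the $k=2$ superblock is

$$\frac{pq\,\Gamma(2\epsilon)}{c\,\Gamma(\epsilon)^2}\left[\Big(2y_1y_2-y_1-y_2+\frac{\epsilon+1}{2\epsilon+1}\Big)-(1-y_1-y_2)+\frac{\epsilon}{2\epsilon+1}\right].$$

The three terms are the harmonics for $L=0,1,2$. Their relative weights are fixed because only long multiplets have logarithms, so the sum must be proportional to $y_1y_2$.

We now use (4). Let $P=\epsilon(p-2)$ and $Q=\epsilon(q-2)$. For the three fields, $\epsilon p\,\hat C/C$ equals $P(P+1)/(\epsilon p+1)$, $P$ and $\epsilon p+2$. Eqs. (6) and (7) make the replacements

$$y_1+y_2\to\frac{\zeta_a+\zeta_b}{PQ},\qquad y_1y_2\to\frac{\zeta_b(\zeta_a+\epsilon J-3\epsilon+1)}{(P)_2(Q)_2},$$

where $\zeta_a=\epsilon^2a(J-3-a)$ and $\zeta_b=\epsilon b(\epsilon J-3\epsilon+2-\epsilon b)$. The $x_1$ dependence of each exchange is ${}_2F_1(\epsilon+L,1-\epsilon-L;1;x_1)$. As in Ref. [25], it gives the twist dependence

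$$w_L={}_4F_3(-n,\ n+\epsilon J+3-2\epsilon,\ \epsilon+L,\ 1-\epsilon-L;\ 1,\ \epsilon p+2-\epsilon,\ \epsilon q+2-\epsilon;\ 1).$$

As $\ell\to\infty$, the eigenvalue for every multiplet (2) is therefore

$$\gamma\simeq-\frac{2\Gamma(2\epsilon)}{c\,\Gamma(1+\epsilon)^2}\,\frac{(\epsilon p+2-\epsilon)_\epsilon\,(\epsilon q+2-\epsilon)_\epsilon}{\ell^{2\epsilon}}\;\mathcal X, \tag{18}$$

$$\begin{aligned}\mathcal X={}&w_0\,\frac{2\zeta_b(\zeta_a+\epsilon J-3\epsilon+1)+(P+1)(Q+1)\big(\frac{\epsilon+1}{2\epsilon+1}PQ-\zeta_a-\zeta_b\big)}{(\epsilon p+1)(\epsilon q+1)}\\&-w_1(PQ-\zeta_a-\zeta_b)+w_2\,\frac{\epsilon(\epsilon p+2)(\epsilon q+2)}{2\epsilon+1}.\end{aligned}$$

As a check, set $\epsilon=1$. Then

$$(p+1)(q+1)\mathcal X=2(n+1+b)(n+2+a)(n+J-1-a)(n+J-b),$$

and (18) is the large spin limit of the complete $AdS_5\times S^5$ spectrum of Ref. [3].

### 4.2 Finite spin

For $n=a=b=0$, all mixing pairs have the same $J$, and it is quickest to evaluate the left side of (4). Set $Y_1=Y_2$. The multiplet $\lambda=(\ell+2,2)$ then appears through one conformal primary, at order $x_1^2\log(-x_1)$. Summing the Mellin residues of Ref. [6] at this order gives the $t$ channel contribution

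$$\gamma^{(t)}_{pq,rs}=-\sum_k\frac{C_{psk}C_{qrk}}{\sqrt{A^{pq}A^{rs}}}\,\frac{\Gamma(\epsilon k+2)\,(\epsilon K)_{2^K}}{\Gamma(\epsilon K)\Gamma(\epsilon k-\epsilon K)\,(\epsilon k)_{2^K}}\;\mathcal I_u\!\left[\xi^{\epsilon K}{}_2F_1(\epsilon K+2,\epsilon K-\epsilon;\epsilon k+2-\epsilon;-\xi)\right]. \tag{19}$$

One adds the $u$ channel and divides by $\sqrt{(1+\delta_{pq})(1+\delta_{rs})}$. For $K=1$ the hypergeometric function equals one. In particular,

$$\gamma_{2q,2q}=-\frac{2\Gamma(2\epsilon+1)^2}{c\,\Gamma(1+\epsilon)^3(1+\delta_{q2})}\,\frac{(\epsilon q+2-\epsilon)_{1+\epsilon}}{(\ell+1)_\epsilon(\ell+\epsilon q+\epsilon+3)_\epsilon}\left[1+(-1)^\ell\,\frac q2\,\frac{(2\epsilon)_{\ell+2}}{(\epsilon q)_{\ell+2}}\right]. \tag{20}$$

At large spin this agrees with (18), which was computed on the scalar side.

## 5. $AdS_4\times S^7$ and M2 Branes

Here $\epsilon=1/2$ and $c=c_T/16\simeq4\sqrt2N^{3/2}/3\pi$. Pairs can mix when their values of $J$ differ by a multiple of four. The scalar modes have dimensions $p/2+2$, and (18) becomes

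$$\gamma\simeq-\frac{8}{\pi c\,\ell}\,\frac{\Gamma(\frac p2+2)\Gamma(\frac q2+2)}{\Gamma(\frac{p+3}2)\Gamma(\frac{q+3}2)}\,\mathcal X. \tag{21}$$

Two long double-trace multiplets have scalar primaries of dimension below three at $N=\infty$. They are the singlet $[O_2O_2]$ and the $\mathbf 8$ in $[O_2O_3]$. Neither mixes, so (20) gives

$$\Delta_{\mathbf 1}=2-\frac{70}{\pi^2c},\qquad\Delta_{\mathbf 8}=\frac52-\frac{768}{5\pi^2c}. \tag{22}$$

The first is the known value $2-1120/\pi^2c_T$ [8].

## 6. $AdS_7\times S^4$ and M5 Branes

Here $\epsilon=2$ and $c\simeq4N^3$. The scalar modes have dimensions $2p+2$, and (18) becomes

$$\gamma\simeq-\frac{12\,pq(2p+1)(2q+1)}{c\,\ell^4}\,\mathcal X. \tag{23}$$

For $q=2$, eq. (20) gives $-24/N^3$, $-30/11N^3$ and $-72/91N^3$ at $\ell=0,2,4$, in agreement with Ref. [7].

Mixing first occurs at twist 12. In the $\mathbf{14}$ of $SO(5)$ at even spin, the states are $[O_2O_4]$ and $[O_3O_3]$. We need $C_{pp2}^2=2p^2/c$ and $C_{334}^2=144/5c$ [14]. The series in (19) is cut off by the gamma functions in (16), and we obtain

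$$\gamma=-\frac{103680}{c\,(\ell+1)_2(\ell+13)_2}\begin{pmatrix}1+\dfrac{1680}{(\ell+6)_4}&\sqrt{\dfrac{5400}{(\ell+6)_4}}\\[2ex] \sqrt{\dfrac{5400}{(\ell+6)_4}}&\ \dfrac98+\dfrac{720}{(\ell+5)_2(\ell+9)_2}-\dfrac{1080}{(\ell+5)_6}\end{pmatrix}. \tag{24}$$

At $\ell=0$ the two dimensions are

$$\Delta=12-\frac{36}{637\,c}\left(7409\pm\sqrt{45545761}\right). \tag{25}$$

The radicand lies strictly between $6748^2$ and $6749^2$, so the eigenvalues are irrational. The same calculation at $\epsilon=1$ gives the rational values $-84/c$ and $-3/c$ of Ref. [3]. Thus no rational formula of the $AdS_5\times S^5$ type can describe the M5 brane spectrum.

## 7. Conclusions

The order $1/c$ mixing matrix of all long two-particle multiplets in the M2 and M5 brane theories equals that of a massless scalar. Two features of $AdS_5\times S^5$ are thereby separated. The reduction to a scalar carries over to M theory. The rationality of the eigenvalues, which Ref. [4] traced to a ten dimensional conformal symmetry, fails for M5 branes.

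We have diagonalized the matrix in general only at large spin. At finite spin one must still diagonalize a finite matrix of bosonic crossing kernels. It would be interesting to find a bulk explanation of (4), and to use it to build one-loop correlators of arbitrary KK modes.
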